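\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\cl{\mathit{cl}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{The stability exponent of flag spheres\\ is polynomial in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the least independence number of an $n$-vertex flag $(d-1)$-sphere is $n^{d^{-\Theta(1)}}$ for large $d$ and $n\to\infty$. The exponent lies between $1/\lfloor d/2\rfloor$ and $d^{-1/10+o(1)}$, and the upper bound is attained by convex polytopes. It follows that the largest chromatic number of such a sphere is $n^{1-d^{-\Theta(1)}}$.
\end{abstract}

\section{Introduction}
A set of vertices of a graph $G$ is \emph{stable} if it spans no edge, and $\alpha(G)$ is the largest size of such a set. The cliques of $G$ form a simplicial complex $\cl(G)$, and complexes of this form are called \emph{flag}. A \emph{flag $d$-polytope} is a simplicial $d$-polytope whose boundary complex is flag. The graph of a flag $(d-1)$-sphere has no clique of size $d+1$, so Ramsey's theorem gives it a stable set of size about $n^{1/d}$, where $n$ is the number of vertices. How much more does the topology force?

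Chudnovsky and Nevo \cite{CN} made this question precise by defining
$$\alpha(d,n)=\min\{\alpha(G):\ |V(G)|=n,\ \cl(G)\text{ is a $(d-1)$-sphere}\}$$
and asking for its growth when $d$ is fixed. They proposed the following answer.

\begin{conjecture}[\cite{CN}]\label{conj:CN}
If $d\ge2$ and $n\ge 2d$, then $\alpha(d,n)=\lceil\frac{n+d-3}{2(d-1)}\rceil$.
\end{conjecture}

They verified it for $d\le3$. For $d\ge4$ they proved the lower bound $\frac14n^{1/(d-2)}$ and an upper bound linear in $n$. Newman \cite{Newman} then found flag $3$-spheres with chromatic number $n^{1/4-o(1)}$. In his spheres the highly chromatic part is a vanishing fraction of the vertices, so they give no bound on $\alpha(d,n)$. The opposite problem, of making stable sets large, is treated by Shah \cite{Shah}; see also \cite{DFLWZ}.

We show that the Ramsey bound has the right form: the exponent of $n$ decays like a power of $d$. Throughout, let
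$$\varepsilon(d)=C\Bigl(\frac{\log^4 d}{d}\Bigr)^{1/10},$$
where $C$ is a sufficiently large absolute constant.

\begin{theorem}\label{thm:main}
For every $d\ge4$ there is $c_d>0$ such that, for all large enough $n$,
$$c_d\,n^{1/\lfloor d/2\rfloor}\le\alpha(d,n)\le n^{\varepsilon(d)}.$$
Moreover, there is a flag $d$-polytope with $n$ vertices and no stable set larger than $n^{\varepsilon(d)}$.
\end{theorem}

In particular Conjecture~\ref{conj:CN} fails for large $d$. The content of the theorem, however, is the rate. The dimension needed to push the independence number below $n^{\delta}$ is bounded above and below by powers of $1/\delta$. We do not determine the correct power, and the upper bound is trivial for small $d$.

The lower bound is a short count. For the upper bound, it is easy to place a graph $K$ with small cliques and small stable sets inside a flag sphere, but the auxiliary vertices far outnumber those of $K$. We therefore join $\ell$ copies of such a sphere and subdivide edges to create a kind of $\ell$-th power of $K$. The auxiliary vertices are not multiplied, so they become negligible, and the dimension grows only linearly in $\ell$. The price is that we cannot get all edges of the strong power of $K$, whose clique number is exponential in $\ell$. The main step is to choose the subdivided edges by a linear code, and to prove that the missing edges then barely affect the independence number.

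\textbf{Outline}: Section~\ref{sec:construction} contains the construction and the upper bound in Theorem~\ref{thm:main}. It uses a family of nearly orthogonal vectors, built in Section~\ref{sec:vectors}. The lower bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:chi} applies the theorem to
$$\chi(d,n)=\max\{\chi(G):\ |V(G)|=n,\ \cl(G)\text{ is a $(d-1)$-sphere}\},$$
where $\chi(G)$ is the chromatic number.

\section{The construction}\label{sec:construction}
We define a graph $\Gamma$, bound its independence number, and then realize it inside a flag polytope. For vertices of a graph, $u\simeq v$ means that $u$ and $v$ are equal or adjacent.

Fix positive integers $a,k,\ell,r$ and a prime $q>\ell2^\ell+1$, and put $\F=\F_q$. The elements of $\F^{a+1}$ are called \emph{labels}; there are $m=q^{a+1}$ of them. Suppose that each label $c$ is assigned a unit vector $v_c\in\R^r$, so that among any $k$ labels some two have orthogonal vectors. Let $K$ be the graph on the labels in which distinct $c,c'$ are adjacent if $\langle v_c,v_{c'}\rangle\ne0$. Then $K$ has no clique of size $k$.

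For a word $x\in\F^j$ and $i\le j$, let $x^{(i)}\in\F^i$ consist of its first $i$ entries. Let $e_i$ be the last standard basis vector of $\F^i$. We will choose linear maps
$$\phi_i:\F^i\to\F^{a+1}\qquad(1\le i\le\ell),$$
and write $\phi_i(x)$ for $\phi_i(x^{(i)})$ and $b_i$ for $\phi_i(e_i)$. For $S\subseteq\{1,\dots,\ell\}$ and $i\notin S$ put
$$U_S=\{x\in\F^\ell:\ \phi_s(x)=0\text{ for all }s\in S\},\qquad V_{S,i}=\{x^{(i)}:x\in U_S\}+\F e_i .$$

\begin{observation}\label{obs:generic}
The maps can be chosen so that every $b_i$ is nonzero and, whenever $i\notin S$, the restriction of $\phi_i$ to $V_{S,i}$ is injective or surjective.
\end{observation}
\begin{proof}
Choose the maps independently and uniformly at random. The space $V_{S,i}$ depends only on the maps $\phi_s$ with $s\in S$, so it is independent of $\phi_i$. A uniformly random matrix over $\F$ fails to have full rank with probability at most $q^{-1}+q^{-2}+\dots=1/(q-1)$. There are at most $\ell2^\ell<q-1$ conditions, so all of them hold with positive probability.
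\end{proof}

Fix such maps; they form a linear tree code, in the spirit of \cite{Schulman}. Say that two words $x,y$ of the same length, at least $i$, are \emph{blocked at $i$} if
$$x^{(i-1)}\ne y^{(i-1)}\quad\text{and}\quad \phi_i(x)-\phi_i(y)\text{ is a nonzero multiple of }b_i.$$
The graph $\Gamma$ has vertex set $\F^\ell$. Distinct $x,y$ are adjacent in $\Gamma$ if for every $i$:
\begin{itemize}
\item $\phi_i(x)\simeq\phi_i(y)$ in $K$, and
\item $x,y$ are not blocked at $i$.
\end{itemize}
Without the second condition, the tensor product argument of Lov\'asz \cite{Lovasz} would bound the stable sets by $r^\ell$. Removing all blocked pairs in the obvious way, by keeping one label on each line parallel to $b_i$, costs a factor $q$ for each $i$. This is as much as the number of vertices. We show that only about one index in $a$ has to be paid for.

\begin{theorem}\label{thm:Gamma}
$\alpha(\Gamma)\le 2r^\ell(2\ell q)^{\ell/a}$.
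\end{theorem}
\begin{proof}
For $x\in\F^\ell$ let $z_x=v_{\phi_1(x)}\otimes\dots\otimes v_{\phi_\ell(x)}$, a unit vector in a space of dimension $r^\ell$. Put
$$Q(x,y)=\langle z_x,z_y\rangle^2,\qquad \mu(B)=\sum_{x,y\in B}Q(x,y)=\Bigl\|\sum_{x\in B}z_xz_x^{T}\Bigr\|^2\quad(B\subseteq\F^\ell),$$
where the sum is over ordered pairs and the norm is the Frobenius norm. Then $Q\ge0$ and $Q(x,x)=1$. The last matrix has trace $|B|$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:trace}
\mu(B)\ge|B|^2/r^\ell .
\end{equation}
It also gives, for pairwise disjoint sets $B_1,\dots,B_q$,
\begin{equation}\label{eq:CS}
\mu(B_1\cup\dots\cup B_q)\le q\bigl(\mu(B_1)+\dots+\mu(B_q)\bigr).
\end{equation}

Let $I$ be a nonempty stable set of $\Gamma$. A \emph{cell} is a pair $(S,B)$, where $B$ is a nonempty intersection of $I$ with a coset of $U_S$. Let $\Lambda=2\ell q$, and choose a cell $(S,B)$ that maximizes
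$$\Phi(S,B)=\Lambda^{(\codim U_S)/a}\,\frac{\mu(B)}{|B|}.$$
Let $M_i$ be the sum of $Q(x,y)$ over the ordered pairs $x,y\in B$ that are blocked at $i$. We claim that
\begin{equation}\label{eq:blocked}
M_i\le\mu(B)/(2\ell)\qquad\text{for every }i.
\end{equation}

If $i\in S$, then $\phi_i$ is constant on $B$, and so $M_i=0$.

Next suppose that $i\notin S$ and $\phi_i$ is injective on $V_{S,i}$. Let $x,y\in B$ satisfy $\phi_i(x)-\phi_i(y)=\lambda b_i$. The vector $(x-y)^{(i)}-\lambda e_i$ lies in $V_{S,i}$ and in the kernel of $\phi_i$, so it is zero. Hence $x^{(i-1)}=y^{(i-1)}$, and again $M_i=0$.

By Observation~\ref{obs:generic}, in the remaining case $i\notin S$ and $\phi_i$ maps $V_{S,i}$ onto $\F^{a+1}$. Then $\dim\phi_i(U_S)\ge a$, that is,
$$\codim U_{S\cup\{i\}}\ge\codim U_S+a.$$
For a label $c$ let $B_c=\{x\in B:\phi_i(x)=c\}$. If $B_c$ is nonempty then $(S\cup\{i\},B_c)$ is a cell, and the maximality of $\Phi(S,B)$ gives $\Lambda\mu(B_c)/|B_c|\le\mu(B)/|B|$. Multiplying by $|B_c|$ and summing, we get
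$$\sum_c\mu(B_c)\le\mu(B)/\Lambda.$$
The two labels of a pair blocked at $i$ lie in the same coset of $\F b_i$, and each coset has $q$ elements. Since $Q\ge0$, applying \eqref{eq:CS} to each coset yields $M_i\le q\sum_c\mu(B_c)\le\mu(B)/(2\ell)$. This proves \eqref{eq:blocked}.

Now let $x,y\in B$ be distinct with $Q(x,y)>0$. Then $\phi_i(x)\simeq\phi_i(y)$ for all $i$. As $I$ is stable, $x,y$ must be blocked at some $i$. Therefore
$$\mu(B)\le|B|+\sum_iM_i\le|B|+\mu(B)/2,$$
and so $\mu(B)\le2|B|$. Finally $(\emptyset,I)$ is a cell, and \eqref{eq:trace} gives
$$|I|/r^\ell\le\Phi(\emptyset,I)\le\Phi(S,B)\le2\Lambda^{\ell/a}.\qedhere$$
\end{proof}

We turn to the polytope, and use three standard facts.
\begin{itemize}
\item The join of the boundaries of a flag $d$-polytope and a flag $d'$-polytope is the boundary of a flag $(d+d')$-polytope, their free sum.
\item A stellar subdivision of the boundary of a simplicial polytope is again the boundary of a polytope \cite{ES}.
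\item The stellar subdivision of a flag complex at an edge $uv$ is flag. Its graph is obtained by deleting $uv$ and adding a vertex adjacent exactly to $u$, $v$ and their common neighbors; see \cite{LN}.
\end{itemize}
First we embed $K$. The idea of subdividing a cyclic polytope away from $K$ is Newman's \cite{Newman}, who used it for $3$-spheres.

\begin{observation}\label{obs:H}
If $m>2k$, then $K$ is a subgraph of the graph $H$ of a flag $2k$-polytope with at most $m^{2k}$ vertices.
\end{observation}
\begin{proof}
Identify the labels with the vertices of a cyclic $2k$-polytope. Every set of at most $k$ vertices is a face, so $\cl(K)$ is a subcomplex of the boundary. Perform stellar subdivisions at all boundary faces $F\notin\cl(K)$, in order of decreasing dimension, and call the new vertices $w_F$. The faces of the resulting complex are the sets
$$\sigma\cup\{w_{F_1},\dots,w_{F_s}\},\qquad \sigma\in\cl(K),\quad \sigma\subset F_1\subset\dots\subset F_s,\quad s\ge0 .$$
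In any clique of this complex, the old vertices form a clique of $K$, the faces $F$ of the new vertices form a chain, and each old vertex lies in each such $F$. So the clique is a face, and the complex is flag. Its vertices correspond to distinct nonempty sets of at most $2k$ labels, and there are at most $m^{2k}$ of those.
\end{proof}

Let $m>2k$ and $d>2k\ell$. Start with the join of $\ell$ copies of $\cl(H)$, whose graphs we denote by $H_1,\dots,H_\ell$, and $d-2k\ell$ copies of the $0$-sphere. This is the boundary of a flag $d$-polytope with at most $2d+\ell m^{2k}$ vertices. Name a vertex of one of the $0$-spheres by the empty word, the only element of $\F^0$. Now perform $\ell$ rounds of edge subdivisions.
\begin{quote}
\emph{Round $j$.} For each $x\in\F^j$, in any order, subdivide the edge between the vertex $x^{(j-1)}$ and the vertex $\phi_j(x)$ of $H_j$. Name the new vertex $x$.
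\end{quote}
These edges are distinct because $b_j\ne0$. They are present, since the earlier rounds take place in the join of the other factors, so that at the start of round $j$ every vertex outside $H_j$ is complete to $H_j$. After each single subdivision we have the boundary of a flag $d$-polytope.

\begin{theorem}\label{thm:polytope}
At every moment of this process, the graph has independence number at most $2d+\ell m^{2k}+\ell\,\alpha(\Gamma)$.
\end{theorem}
\begin{proof}
Edges inside some $H_j$, and edges between two words of the same length, are never subdivided. We prove the following by induction on $j$, the case $j=0$ being vacuous.
\begin{quote}
$(*)$ Let $x,y\in\F^j$ be distinct. Suppose that for all $i\le j$ we have $\phi_i(x)\simeq\phi_i(y)$, and $x,y$ are not blocked at $i$. Then $x$ and $y$ are adjacent as soon as both exist.
\end{quote}
Put $u=x^{(j-1)}$ and $u'=y^{(j-1)}$, and let $c,c'$ be the vertices $\phi_j(x),\phi_j(y)$ of $H_j$. Then $c\simeq c'$, and $u\simeq u'$ by induction. Say $x$ is created before $y$, so that $u'c'$ is still an edge when $uc$ is subdivided. We check that $x$ becomes adjacent to both $u'$ and $c'$.

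If $u=u'$, then $u'$ is an end of $uc$, and $c'$ is a common neighbor of $u$ and $c$. The case $c=c'$ is symmetric. So let $u\ne u'$ and $c\ne c'$. In round $j$, the edges subdivided at $u$ lead to the labels in $c+\F b_j$, and those at $u'$ lead to the labels in $c'+\F b_j$. These cosets are disjoint, as $x,y$ are not blocked at $j$. Hence $uc'$ and $u'c$ are not subdivided, and $u',c'$ are common neighbors of $u$ and $c$.

The edges $xu'$ and $xc'$ are not subdivided in round $j$. Thus $x$ is a common neighbor of $u'$ and $c'$ when $y$ is created, and $(*)$ follows.

Take a stable set of vertices created in round $j$, and append zeros to its words to make their length $\ell$. By $(*)$ the result is stable in $\Gamma$. So a stable set contains at most $\alpha(\Gamma)$ vertices from each round, besides vertices of the initial polytope.
\end{proof}

It remains to supply the vectors $v_c$. The next theorem is proved in Section~\ref{sec:vectors}.

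\begin{theorem}\label{thm:vectors}
Let $L\ge10$ be even, $t=256L^2$ and $k=64L^2$. For every $m\ge2$ there are unit vectors $v_1,\dots,v_m\in\R^r$, where $r\le t\,m^{3\log_2t/L}$, such that among any $k$ of them some two are orthogonal.
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Given $a\ge2$, let $L\ge10$ be the least even integer such that
$$\frac{3\log_2(256L^2)}{L}\le\frac1{a(a+1)}.$$
Then $L=O(a^2\log a)$. Put $t=256L^2$, $k=64L^2$ and $\ell=2ka(a+1)$, so that
$$2k\ell=O(a^{10}\log^4a).$$
Let $d>2k\ell$, and let $n$ be large in terms of $d$. By Bertrand's postulate there is a prime $q$ with $n^{1/\ell}\le q\le2n^{1/\ell}$. With $m=q^{a+1}$ we have $m^{2k}=q^{\ell/a}$, and Theorem~\ref{thm:vectors} provides vectors with $r\le t\,q^{1/a}$.

The initial polytope has $O_d(n^{1/a})$ vertices, which is fewer than $n$. The process adds at least $q^\ell\ge n$ vertices, one at a time. Stop it when there are exactly $n$ vertices. By Theorems~\ref{thm:Gamma} and~\ref{thm:polytope}, the independence number is then at most
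$$2d+\ell q^{\ell/a}+2\ell\,t^\ell q^{\ell/a}(2\ell q)^{\ell/a}=O_d(n^{2/a}),$$
which is at most $n^{3/a}$ for large $n$.

For large $d$ we may take $a=\lfloor c\,(d/\log^4d)^{1/10}\rfloor$ with a small absolute constant $c>0$, and then $3/a\le\varepsilon(d)$. For the remaining $d$, the choice of $C$ makes $\varepsilon(d)\ge1$, and any $n$-vertex polytope obtained from the crosspolytope by edge subdivisions will do.
\end{proof}

\section{Nearly orthogonal vectors}\label{sec:vectors}
Here we prove Theorem~\ref{thm:vectors}. The vectors are random tensor products of sign vectors, as in the work of Alon and Szegedy \cite{AS}. Their analysis, based on the theorem of Frankl and R\"odl \cite{FR}, makes $k$ exponential in $\log m/\log r$, and we need it to be polynomial. We therefore count cliques by the method of Alon and R\"odl \cite{AR}; container arguments of this kind were used over finite fields in \cite{HMMW}. The count rests on a mixing estimate for orthogonality, a discrete relative of the sampling theorem of Klartag and Regev \cite{KR}.

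Let $L,t,k$ be as in Theorem~\ref{thm:vectors}, and put $\beta=2^{-L}$. Let $\Omega$ be the set of vectors in $\{\pm1\}^t$ with an even number of entries $-1$.

\begin{theorem}\label{thm:mixing}
If $X,Y\subseteq\Omega$ both have size at least $\beta2^t$, then at least $|X||Y|/(32L)$ of the pairs in $X\times Y$ are orthogonal.
\end{theorem}
\begin{proof}
By averaging over subsets we may assume $|X|=|Y|=\beta2^t$. Let $f,g$ be the indicator functions of $X,Y$ on $\{\pm1\}^t$, with Fourier coefficients $\hat f(S)=\mathbb{E}\,f(x)\prod_{i\in S}x_i$. Choose $x$ uniformly from $\{\pm1\}^t$, and independently choose $z$ uniformly among the vectors with $t/2$ entries $-1$. The coordinatewise product $xz$ is a uniformly random sign vector orthogonal to $x$, and
$$P:=\mathbb{E}\,f(x)g(xz)=\sum_S\lambda_{|S|}\hat f(S)\hat g(S),\qquad\lambda_{|S|}=\mathbb{E}\prod_{i\in S}z_i .$$
Since $f,g$ are supported on $\Omega$ and $z\in\Omega$, complementary sets $S$ contribute equal terms. The empty set contributes $\beta^2$.

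The number $\binom tj\lambda_j$ is the coefficient of $u^j$ in $(1-u)^{t/2}(1+u)^{t/2}$. So $\lambda_j=0$ for odd $j$, and for even $j\ge2$,
$$|\lambda_j|=\binom{t/2}{j/2}\Big/\binom tj\le\binom{t/2}{j/2}^{-1}\le(j/t)^{j/2}.$$
Bonami's hypercontractive inequality (see \cite[Chapter 9]{OD}) states that $\sum_S\rho^{|S|}\hat f(S)^2\le\|f\|_{1+\rho}^2$ for $0<\rho\le1$. The right side equals $\beta^{2/(1+\rho)}\le\beta^{2-2\rho}$. For $2\le j<L$, taking $\rho=j/L$ gives
$$\sum_{|S|=j}\hat f(S)^2\le(4L/j)^j\beta^2,$$
and the same holds for $g$. By Cauchy--Schwarz, the sets of size $j$ contribute at most $(4L/\sqrt{jt})^j\beta^2\le4^{-j}\beta^2$ in absolute value. The sum of these bounds over even $j\ge2$ is at most $\beta^2/15$.

For $L\le j\le t/2$ we have $|\lambda_j|\le\binom{t/2}{L/2}^{-1}\le16^{-L}$. By Cauchy--Schwarz and Parseval, all sets of these sizes together contribute at most $16^{-L}\beta=8^{-L}\beta^2$ in absolute value. Hence
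$$P\ge2\beta^2(1-1/15-8^{-L})\ge\beta^2.$$
The number of orthogonal pairs in $X\times Y$ is therefore
$$2^t\binom t{t/2}P\ge|X||Y|\binom t{t/2}2^{-t}\ge\frac{|X||Y|}{2\sqrt t}=\frac{|X||Y|}{32L}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
Let $x_1,\dots,x_k$ be independent and uniform in $\Omega$, and let $p$ be the probability that no two of them are orthogonal. We first show that $p\le2^{-Lk/3}$.

Let $Y_i$ be the set of vectors in $\Omega$ orthogonal to none of $x_1,\dots,x_{i-1}$. The event in question is that $x_i\in Y_i$ for all $i$. Call an index $i$ \emph{useful} if
$$|Y_i|\ge\beta2^t\quad\text{and}\quad|Y_{i+1}|\le\Bigl(1-\frac1{32L}\Bigr)|Y_i|.$$
The sets $Y_i$ decrease, starting from size $2^{t-1}$. So there are at most $32L(L-1)\ln2+1\le k/2$ useful indices.

Given $x_1,\dots,x_{i-1}$, let $X$ be the set of choices $x_i\in Y_i$ for which $i$ is not useful. Then $|X|<\beta2^t$. This is clear if $|Y_i|<\beta2^t$. Otherwise each member of $X$ is orthogonal to fewer than $|Y_i|/(32L)$ members of $Y_i$, and Theorem~\ref{thm:mixing} applies. Thus $x_i\in X$ has conditional probability at most $2\beta$. Summing over the possible sets of $k/2$ indices that are not useful, we get
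$$p\le2^k(2\beta)^{k/2}=2^{-(L-3)k/2}\le2^{-Lk/3}.$$

Now let $N=\lceil3\log_2m/L\rceil$ and $r=t^N\le t\,m^{3\log_2t/L}$. Choose $v_1,\dots,v_m$ independently, each being $t^{-N/2}$ times the tensor product of $N$ independent uniform members of $\Omega$. Two such vectors are orthogonal exactly when they are orthogonal in some tensor factor. So the expected number of $k$-sets with no orthogonal pair is
$$\binom mk p^N\le\frac{(m\,2^{-NL/3})^k}{k!}<1,$$
and some choice has none.
\end{proof}

\section{Lower bounds on $\alpha$}\label{sec:lower}
We count cliques in the manner of Moon and Moser \cite{MM}, and stop at the middle dimension.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\cl(G)$ be a $(d-1)$-sphere on $n$ vertices, and put $T=\alpha(G)$ and $s=\lfloor d/2\rfloor$. Let $N_j$ be the number of cliques of size $j$, with $N_0=1$. For $1\le j\le d$, the average number of common neighbors of a clique of size $j-1$ is $\rho_j=jN_j/N_{j-1}$.

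By the Dehn--Sommerville relations \cite{Klee}, $N_{s+1}$ is a linear combination of $N_0,\dots,N_s$ with coefficients depending only on $d$. Every smaller clique extends to a clique of size $s$, so $N_j\le2^sN_s$ for $j\le s$. Hence $\rho_{s+1}\le C_d$ for a constant $C_d$.

By Tur\'an's theorem, any $p$ vertices of $G$ span at least $p(p/T-1)/2$ edges. Apply this to the common neighbors of each clique of size $j-1$, where $1\le j\le s$. Each clique of size $j+1$ is counted $\binom{j+1}2$ times, so by convexity
$$j(j+1)N_{j+1}\ge N_{j-1}\,\rho_j(\rho_j/T-1)=jN_j(\rho_j/T-1).$$
Thus $\rho_j\le T(\rho_{j+1}+1)$. Iterating gives $n=\rho_1\le T^s(C_d+s)$, as required.
\end{proof}

\section{$\chi(d,n)$}\label{sec:chi}
Newman \cite{Newman} asked for the growth of $\chi(d,n)$ when $d$ is fixed. He proved that it lies between $n^{1/4-o(1)}$ and $O_d(n^{1-1/(d-2)})$ for $d\ge4$. Theorem~\ref{thm:main} shows that his upper bound has the right form, even if we only forbid monochromatic faces of higher dimension.

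\begin{theorem}
Let $d\ge4$ and let $n$ be large enough. Then $\chi(d,n)\ge n^{1-\varepsilon(d)}$. Further, there is a flag $d$-polytope with $n$ vertices such that, for each $2\le s\le d$, every vertex coloring with no monochromatic face on $s$ vertices uses at least $n^{1-s\varepsilon(d)}$ colors.
\end{theorem}
\begin{proof}
Take the polytope of Theorem~\ref{thm:main}, and let $T\le n^{\varepsilon(d)}$ be its independence number. A proper coloring needs at least $n/T$ colors. By flagness, a color class containing no face on $s$ vertices contains no clique of size $s$. By the Erd\H{o}s--Szekeres bound on Ramsey numbers, it has fewer than $\binom{T+s-1}{s-1}\le(T+1)^{s-1}$ vertices, which is at most $n^{s\varepsilon(d)}$ for large $n$.
\end{proof}

What remains is the correct power of $d$ in Theorem~\ref{thm:main}. The argument of Section~\ref{sec:lower} uses only purity and the Dehn--Sommerville relations, and ignores the connectivity of links. We expect that it is not tight.

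\begin{conjecture}
$\displaystyle d\cdot\liminf_{n\to\infty}\frac{\log\alpha(d,n)}{\log n}$ tends to infinity with $d$.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{AR} N. Alon and V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005).
\bibitem{AS} N. Alon and M. Szegedy, Large sets of nearly orthogonal vectors, \emph{Graphs Combin.} 15 (1999).
\bibitem{CN} M. Chudnovsky and E. Nevo, Stable sets in flag spheres, arXiv:2110.14394.
\bibitem{DFLWZ} J. A. De Loera, E. X. Fang, J. Lu, T. Wei and H. Zheng, Sharp bounds on the independence number of simplicial spheres, arXiv:2608.05568.
\bibitem{ES} G. Ewald and G. C. Shephard, Stellar subdivisions of boundary complexes of convex polytopes, \emph{Math. Ann.} 210 (1974).
\bibitem{FR} P. Frankl and V. R\"odl, Forbidden intersections, \emph{Trans. Amer. Math. Soc.} 300 (1987).
\bibitem{HMMW} I. Haviv, S. Mattheus, A. Milojevi\'c and Y. Wigderson, Larger nearly orthogonal sets over finite fields, arXiv:2404.01057.
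\bibitem{KR} B. Klartag and O. Regev, Quantum one-way communication can be exponentially stronger than classical communication, \emph{Proc. STOC} 2011.
\bibitem{Klee} V. Klee, A combinatorial analogue of Poincar\'e's duality theorem, \emph{Canad. J. Math.} 16 (1964).
\bibitem{Lovasz} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979).
\bibitem{LN} F. H. Lutz and E. Nevo, Stellar theory for flag complexes, \emph{Math. Scand.} 118 (2016).
\bibitem{MM} J. W. Moon and L. Moser, On a problem of Tur\'an, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 7 (1962).
\bibitem{Newman} A. Newman, Chromatic numbers of flag 3-spheres, arXiv:2311.08499.
\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{Schulman} L. J. Schulman, Coding for interactive communication, \emph{IEEE Trans. Inform. Theory} 42 (1996).
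\bibitem{Shah} V. Shah, Large independent sets in flag spheres, arXiv:2606.16109.
\end{thebibliography}
\end{document}
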